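\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Tur\'an numbers for suspensions of regular bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The suspension $\widehat R$ of a graph $R$ is the join of $R$ with one vertex. Wu and Zhang determined $\ex(n,\widehat R)$ for bipartite $2$-regular $R$ and large $n$. We prove an upper bound on $\ex(n,\widehat R)$ for every bipartite graph $R$ and describe the graphs attaining it. We show that the bound is exact for all but finitely many bipartite $d$-regular graphs with $d\in\{2,3\}$ or $d\ge14$. For each $4\le d\le13$ it is exact for almost all such graphs. In these results for $d\ge4$, the answer is governed by the least size of an independent set meeting every cycle of $R$.

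\medskip
\noindent\textbf{Keywords:} Tur\'an number, suspension, regular bipartite graph, decycling set, extremal graph
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. For a graph or a family of graphs $\mathcal H$, the \emph{Tur\'an number} $\ex(n,\mathcal H)$ is the largest size of an $n$-vertex graph with no subgraph in $\mathcal H$. The graphs attaining it are called \emph{extremal}. For a $3$-chromatic graph $H$, the Erd\H os--Stone--Simonovits theorem~\cite{ES} gives $\ex(n,H)=n^2/4+o(n^2)$, and what remains is to find the error term.

We write $G+H$ for the join of $G$ and $H$. The graph $\widehat R:=K_1+R$ is the \emph{suspension} of $R$, and the added vertex is its \emph{apex}. Simonovits~\cite{Sim} solved the Tur\'an problem for $\widehat R$ when $R$ is a balanced complete multipartite graph. Disjoint unions of equal cliques were treated in~\cite{EFGG,CGPW}, and unions of edge-critical graphs of equal chromatic number by Hou, Li and Zeng~\cite{HLZ}.

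\subsection{Suspensions of bipartite graphs}

Zhu, Wang, Zhang and Zhang~\cite{ZWZZ} derived from the Erd\H os--S\'os conjecture an upper bound for suspensions of balanced trees, and showed that it is attained for infinitely many $n$. The case of one even cycle was settled in~\cite{Sim,DJ} and by Yuan~\cite{Yuan}. Wu and Zhang recently extended this to all unions of even cycles, and they also found the extremal graphs.

\begin{theorem}[Wu--Zhang~\cite{WZ}]\label{thm:WZ}
If $R$ is a bipartite $2$-regular graph on $2s$ vertices and $n$ is large, then
\[
\ex(n,\widehat R)=\max_{n_0+n_1=n}
\begin{cases}
n_0n_1+\ex(n_0,P_5)+\ex(n_1,P_5),&\text{if }R\cong2C_6,\\
n_0n_1+\lfloor(s-1)n_0/2\rfloor+\lfloor n_1/2\rfloor,&\text{if }R\cong\frac s2C_4,\\
n_0n_1+\lfloor(s-1)n_0/2\rfloor+1,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\subsection{Our results}

We pass from degree two to higher degrees. Let $R$ be a bipartite graph with at least one edge. Let $s=s(R)$ be the least size of a color class in a proper $2$-coloring of $R$, so that $|R|=2s$ when $R$ is regular. Let $\nabla=\nabla(R)$ be the \emph{independent decycling number} of $R$, that is, the least size of an independent set $I$ such that $R-I$ is a forest. For $0\le a<s$ define
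\begin{align*}
\cF_a&:=\{K_{1,a+1}\}\cup\{R-I: I\text{ is independent and }|I|\le a\},\\
g_a(n_0,n_1)&:=n_0n_1+\lfloor an_0/2\rfloor+\ex(n_1,\cF_a),\\
f(n,R)&:=\max\{g_a(n_0,n_1):0\le a<s,\ n_0+n_1=n\}.
\end{align*}
A triple $(a,n_0,n_1)$ attaining this maximum is \emph{optimal}. An $m$-vertex graph is \emph{nearly $a$-regular} if it has maximum degree at most $a$ and $\lfloor am/2\rfloor$ edges.

\begin{definition}[Extremal graphs]
The family $\cK_n(R)$ consists of the $\widehat R$-free joins $G_0+G_1$ such that, for some optimal triple $(a,n_0,n_1)$, the graph $G_0$ is nearly $a$-regular on $n_0$ vertices and $G_1$ is an extremal graph for $\cF_a$ on $n_1$ vertices.
\end{definition}

Our first result needs no further assumption on $R$.

\begin{theorem}\label{thm:upper}
For every bipartite graph $R$ with an edge and all large $n$, we have $\ex(n,\widehat R)\le f(n,R)$. The $n$-vertex $\widehat R$-free graphs with $f(n,R)$ edges are exactly the members of $\cK_n(R)$.
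\end{theorem}

Most of the work lies in evaluating $f(n,R)$ and showing that it is attained. Put
\[
h(n;a,b):=\max_{n_0+n_1=n}\bigl\{n_0n_1+\lfloor an_0/2\rfloor+\lfloor bn_1/2\rfloor\bigr\}.
\]

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $s_0$ with the following property. Let $R$ be a bipartite $d$-regular graph on $2s\ge2s_0$ vertices, where $d\in\{2,3\}$ or $d\ge14$. Then for all large $n$ we have $\ex(n,\widehat R)=f(n,R)$, and $\cK_n(R)$ is the family of extremal graphs. If $d\ge14$, then
\[
\ex(n,\widehat R)=
\begin{cases}
h(n;\nabla-1,\nabla-1),&\text{if }s\ge d+3,\\
\max\{h(n;s-2,s-2),\,h(n;s-1,d-1)\},&\text{if }s\le d+2.
\end{cases}
\]
If $d\le3$, then every optimal triple has $a=\nabla-1$ or $a\ge s-d$. In the first case $f(n,R)=h(n;\nabla-1,\nabla-1)$, and in the second case $\Delta(G_1)\le d-1$.
\end{theorem}

The degree may be as large as $s$. Since $s\ge d$, the theorem covers every regular bipartite graph of degree at least $s_0$. The next result applies to the missing degrees and to irregular graphs.

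\begin{theorem}\label{thm:bounded}
For every $\Delta\ge2$ there are $\gamma>0$ and $s_1$ with the following property. Let $R$ be a bipartite graph without isolated vertices, with $\Delta(R)\le\Delta$, $s\ge s_1$ and $2\nabla>s+\Delta$. Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\Delta(R)\le3$;
\item deleting some set of at most $\gamma s$ vertices leaves components of order at most $\gamma s$;
\item at most $\gamma s$ vertices lie on cycles of length at most $1/\gamma$.
\end{enumerate}
Then $\ex(n,\widehat R)=f(n,R)=h(n;\nabla-1,\nabla-1)$ for all large $n$, and $\cK_n(R)$ is the family of extremal graphs.
\end{theorem}

A bipartite $d$-regular graph has $\nabla>\frac{d-2}{d-1}s$, so the inequality $2\nabla>s+d$ is automatic for fixed $d\ge4$ and large $s$. Condition (b) holds for the large members of any proper minor-closed class~\cite{AST}, such as toroidal grids. Condition (c) holds for graphs of large girth and for almost all bipartite $d$-regular graphs~\cite{Wor}. We do not settle all graphs of degree $4\le d\le13$; see Section~\ref{sec:remarks}.

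The extremal structure changes with the degree. In Theorem~\ref{thm:WZ}, apart from $2C_6$, one side of the join carries at most a matching. When the answer is $h(n;\nabla-1,\nabla-1)$, both sides are nearly $(\nabla-1)$-regular, and any two such graphs of girth greater than $|R|$ and of the right orders give an extremal graph.

\subsection{Proof outline and organization}

Theorem~\ref{thm:upper} follows from a stability argument. As in~\cite{Yuan,ZWZZ,WZ}, we place the apex and an independent set $I$ on a star in one part, and look for $R-I$ in the other part. If $a\ge\nabla$, then $R-I$ can be a forest, but its trees may be too large to be forced by the average degree. We show that a graph avoiding such a tree has a dense spot, and we embed $R-I'$ in that spot for a different independent set $I'$.

Section~\ref{sec:prelim} states the construction lemmas and four key lemmas. Section~\ref{sec:main} deduces the theorems from them, and Section~\ref{sec:lemmas} proves the lemmas. Section~\ref{sec:remarks} discusses the cases left open.

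\section{Preliminaries and key lemmas}\label{sec:prelim}

\subsection{Basic notation}

We write $|G|$, $\bar d(G)$ and $\nu^*(G)$ for the order, the average degree and the fractional matching number of $G$. For a vertex set $J$, let $N(J)$ be the union of the neighborhoods of its vertices. The color classes of $R$ are $X$ and $Y$, with $|X|=s$. For $J\subseteq X$, let $R_J$ be the graph formed by the edges meeting $J$. Up to isolated vertices, $R_J$ equals $R-(X\setminus J)$.

If $R$ has no isolated vertices and $\Delta(R)\le\Delta$, then $|R|\le(\Delta+1)s$. If $R$ is $d$-regular with $d\ge2$, then deleting an independent set of size $s-k$ leaves $s+k$ vertices and $dk$ edges. In this case we put $j:=s-\nabla$, and we have
\begin{equation}\label{eq:j}
1\le j\le\frac{s-1}{d-1}.
\end{equation}

A graph $Q$ is \emph{$a$-admissible} if $\Delta(Q)\le a$ and, for every independent set $I$ with $|I|\le a$, some component of $R-I$ is not a subgraph of $Q$. For $0\le a<s$ the graph $K_1$ is $a$-admissible. Define
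\[
\beta_a:=\sup\{\bar d(Q):Q\text{ is $a$-admissible}\},\qquad
\sigma:=\max_{0\le a<s}(a+\beta_a)\ge s-1 .
\]

We use two simple facts repeatedly. First, suppose that $G_0$ is triangle-free and that $G_0+G_1$ contains $\widehat R$ with its apex in $G_0$. Then
\begin{equation}\label{eq:apex}
R-I\subseteq G_1\quad\text{for some independent set $I$ with }|I|\le\Delta(G_0).
\end{equation}
Second, let $K\ge\Delta$. A forest of order $r$ and maximum degree at most $\Delta$ can be split into subtrees of order at most $K$ by deleting at most $\Delta r/K$ edges.

\subsection{Properties of the construction family}

\begin{lemma}\label{lem:beta}
For $0\le a<s$ we have $\ex(m,\cF_a)=\beta_am/2+o(m)$. Hence $f(n,R)=n^2/4+\sigma n/4+o(n)$. For large $n$, every optimal triple satisfies $a+\beta_a=\sigma$ and $n_0=n/2+o(n)$.
\end{lemma}

\begin{lemma}\label{lem:girth}
For all $a$ and $g$ and all large $m$, there is a nearly $a$-regular graph of order $m$ and girth greater than $g$.
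\end{lemma}

\begin{lemma}\label{lem:criterion}
Let $\nabla\ge1$ and let $n$ be large. Then $\ex(n,\widehat R)\ge h(n;\nabla-1,\nabla-1)$. If an optimal triple has $a<\nabla$, then $a=\nabla-1$ and $\ex(n,\widehat R)\ge f(n,R)=h(n;\nabla-1,\nabla-1)$. This is the case whenever
\begin{equation}\label{eq:crit}
a+\beta_a<2\nabla-2\qquad\text{for all }\nabla\le a<s.
\end{equation}
\end{lemma}

\subsection{Key lemmas for the main theorem}

\begin{lemma}\label{lem:medium}
Fix $d\ge14$. If $R$ is $d$-regular and $s$ is large, then \eqref{eq:crit} holds.
\end{lemma}

\begin{lemma}\label{lem:large}
There are absolute constants $\eps>0$ and $d_0$ such that, if $R$ is $d$-regular with $d\ge d_0$ and $j\ge2$, then $\beta_a\le(1-\eps)s$ for all $\nabla\le a<s$.
\end{lemma}

Call $R$ \emph{$\eta$-fragile} if it has an independent set $I$ with $|I|\le\nabla+\eta s$ such that every component of $R-I$ has order at most $\eta s$. In the next two lemmas, $R$ has no isolated vertices, $\Delta(R)\le\Delta$, and $s$ is large in terms of all the constants.

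\begin{lemma}\label{lem:fragile}
For all $\Delta\ge2$ and $\eps>0$ there is $\eta>0$ such that, if $R$ is $\eta$-fragile, then $\beta_a\le\eps s$ whenever $\max\{\nabla,s/3\}\le a<s$.
\end{lemma}

\begin{lemma}\label{lem:abc}
For all $\Delta\ge2$ and $\eta>0$ there is $\gamma>0$ such that each of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem~\ref{thm:bounded} implies that $R$ is $\eta$-fragile.
\end{lemma}

\section{Proofs of Theorems~\ref{thm:upper}, \ref{thm:main} and~\ref{thm:bounded}}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upper}}]
Let $G$ be extremal for $\widehat R$ and suppose that $e(G)\ge f(n,R)$. It suffices to show that $G\in\cK_n(R)$, since every member of $\cK_n(R)$ has $f(n,R)$ edges.

By the structure theorem of Erd\H os and Simonovits~\cite{Erd,Sim}, $G$ has minimum degree $n/2-o(n)$ and can be made bipartite by deleting $o(n^2)$ edges. Take a maximum cut $(V_0,V_1)$. Put $n_i=|V_i|$, and let $m$ be the number of non-adjacent pairs in $V_0\times V_1$. Then $n_i=n/2+o(n)$ and $m=o(n^2)$, and every vertex has at least $n/5$ neighbors in the other part.

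If a vertex had $\Omega(n)$ neighbors in its own part, then its neighborhood would span $\Omega(n^2)$ edges and so contain $R$. Thus every vertex has $o(n)$ neighbors in its own part, and hence $o(n)$ non-neighbors in the other part. A copy of $K_{1,s}$ inside a part would therefore extend to $K_{1,s,|R|}\supseteq\widehat R$. So $\Delta(G[V_i])<s$ for both $i$, and $e(G)\ge\lfloor n^2/4\rfloor$ gives $m=O(n)$.

Let $W$ be the set of vertices with more than $\sqrt n$ non-neighbors in the other part. Then $|W|\le2m/\sqrt n$. Obtain $G_i$ from $G[V_i]$ by deleting the edges that meet $W$. At most $s|W|\le m/2$ edges are deleted, so
\begin{equation}\label{eq:count}
f(n,R)\le e(G)\le n_0n_1+e(G_0)+e(G_1)-m/2.
\end{equation}
Lemma~\ref{lem:beta} now gives $\bar d(G_0)+\bar d(G_1)\ge\sigma-o(1)$.

We may assume that $a:=\Delta(G_0)\ge\Delta(G_1)$. Choose a copy of $K_{1,a}$ in $G_0-W$. Its common neighborhood $U\subseteq V_1$ misses only $O(\sqrt n)$ vertices of $V_1$, and $G_1[U]$ is $\cF_a$-free because $G$ is $\widehat R$-free. Hence $\bar d(G_1)\le\beta_a+o(1)$, and so $\bar d(G_0)\ge\sigma-\beta_a-o(1)\ge a-o(1)$. It follows that $G_0$ contains $\Omega(n)$ disjoint copies of $K_{1,a}$.

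Suppose that $G_1$ contains $R-I$ for an independent set $I$ with $|I|\le a$. The vertices of $W$ are isolated in $G_1$, so we may choose the copy to avoid $W$. It is then completely joined to all but $O(\sqrt n)$ vertices of $V_0$, and thus to one of the stars. This gives $\widehat R$, a contradiction. So $G_1$ is $\cF_a$-free, and \eqref{eq:count} yields
\[
f(n,R)\le g_a(n_0,n_1)-m/2\le f(n,R)-m/2 .
\]
Therefore $m=0$, $W=\emptyset$, and equality holds throughout. This means that $G\in\cK_n(R)$.
\end{proof}

In view of Theorem~\ref{thm:upper}, it remains in the next two proofs to evaluate $f(n,R)$ and to show that $\ex(n,\widehat R)\ge f(n,R)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bounded}}]
Apply Lemma~\ref{lem:fragile} with $\eps=1/(2\Delta^2)$, and let $\gamma$ be given by Lemma~\ref{lem:abc}. We first show, without using $2\nabla>s+\Delta$, that
\begin{equation}\label{eq:dich}
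\text{if }\nabla\le a<s,\text{ then }a+\beta_a<s-1\ \text{ or }\ \beta_a\le\Delta-1 .
\end{equation}
If $a<s/3$, then $a+\beta_a\le2a<s-1$. If $s/3\le a<s-s/\Delta^2$, then $a+\beta_a\le a+\eps s<s-1$. If $a\ge s-s/\Delta^2$, choose greedily a set $J\subseteq X$ of $s-a$ vertices with pairwise disjoint neighborhoods. The components of $R_J$ are stars with at most $\Delta$ edges, so $\beta_a\le\Delta-1$. This proves \eqref{eq:dich}.

Consequently $a+\beta_a\le s+\Delta-2<2\nabla-2$ for $\nabla\le a<s$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Take $\eps$ and $d_0$ from Lemma~\ref{lem:large}, and enlarge $d_0$ so that $3/(d_0-1)<\eps$. Choose $s_0$ large enough for all degrees below $d_0$.

\smallskip
\noindent\textbf{Case 1.} $d\ge14$ and $j\ge2$.

By \eqref{eq:j} we have $s\ge2d-1\ge d+3$. If $d<d_0$, then Lemma~\ref{lem:medium} gives \eqref{eq:crit}. If $d\ge d_0$, then $2j+2\le3j<\eps s$, so $a+\beta_a<(2-\eps)s<2\nabla-2$ for $\nabla\le a<s$. In both cases Lemma~\ref{lem:criterion} applies.

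\smallskip
\noindent\textbf{Case 2.} $d\ge14$ and $j=1$.

Here $\nabla=s-1$. Since $R_J\cong K_{1,d}$ when $|J|=1$, we have $\beta_{s-1}\le d-1$. If $s\ge d+3$, then \eqref{eq:crit} holds and we are done.

Let $s\le d+2$. An independent set meeting both $X$ and $Y$ has at most $2(s-d)\le4$ vertices. So every independent set of size $s-1$ lies in one class, and its deletion leaves $K_{1,d}$ and isolated vertices. Deleting a smaller independent set leaves a cycle. By Lemma~\ref{lem:girth}, $\ex(m,\cF_{s-1})=\lfloor(d-1)m/2\rfloor$ for large $m$. Thus $f(n,R)$ is the larger of $h(n;s-2,s-2)$ and $h(n;s-1,d-1)$.

The first value is a lower bound by Lemma~\ref{lem:criterion}. For the second, join a nearly $(s-1)$-regular graph to a nearly $(d-1)$-regular graph, both of girth greater than $2s$. By \eqref{eq:apex}, a copy of $\widehat R$ needs maximum degree at least $s-1$ on the side of the apex and at least $d$ on the other side. Neither side can hold the apex.

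\smallskip
\noindent\textbf{Case 3.} $d\le3$.

Let $(a,n_0,n_1)$ be optimal. By Lemma~\ref{lem:criterion} we may assume that $a\ge\nabla$. Since $a+\beta_a=\sigma\ge s-1$, statement \eqref{eq:dich} with $\Delta=d$ gives $a\ge s-d$. Let $G_1$ be an extremal graph for $\cF_a$ on $n_1$ vertices.

We claim that $\Delta(G_1)\le d-1$. This is clear if $a=s-1$, so let $a\le s-2$. By optimality, $\beta_{a+1}\le\beta_a-1$. Suppose that $G_1$ contains a copy $S$ of $K_{1,d}$. By Lemma~\ref{lem:beta}, $G_1-V(S)$ has too many edges to be $\cF_{a+1}$-free. As it is $\cF_a$-free, it contains $R-I$ for an independent set $I$ of size $a+1\ge s-2$. The graph $R-I$ has at most six edges, so some $x\in I$ is adjacent only to isolated vertices of $R-I$. Then $R-(I\setminus\{x\})$ is the disjoint union of $K_{1,d}$ and a subgraph of $R-I$. It is therefore contained in $G_1$, a contradiction.

Suppose that $R$ is not a single cycle. Then deleting any $d-1$ vertices of $R$ leaves a cycle. Let $G_0$ be nearly $a$-regular of order $n_0$ and girth greater than $2s$. A copy of $\widehat R$ in $G_0+G_1$ cannot have its apex in $G_0$, by \eqref{eq:apex}. If its apex were in $G_1$, then at most $d-1$ vertices of $R$ would lie in $G_1$, and $G_0$ would contain a cycle of $R$. So $G_0+G_1\in\cK_n(R)$.

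Finally let $R\cong C_{2s}$. Some independent set of size $s-2$ leaves $4K_2$ and isolated vertices, so $\beta_{s-2}=0$ and $a=s-1$. Every $R-I$ in $\cF_{s-1}$ has at least two edges, and both $P_3$ and $2K_2$ occur, up to isolated vertices. Thus $\ex(n_1,\cF_{s-1})=1$, and $f(n,R)$ is the value of $\ex(n,\widehat R)$ found by Yuan (Theorem~\ref{thm:WZ}).
\end{proof}

\section{Proofs of the key lemmas}\label{sec:lemmas}

\subsection{Auxiliary lemmas}

We quote two results.

\begin{theorem}[Pokrovskiy~{\cite[Theorem 1.2]{Pok}}]\label{thm:Pok}
Fix $\Delta$ and $\eps>0$, and let $k$ be large. Let $T$ be a tree with $k$ edges and $\Delta(T)\le\Delta$, and let $G$ be a $T$-free graph with $e(G)\ge\eps k|G|$. Then one can delete at most $\eps e(G)$ edges of $G$ so that every component has a vertex cover of order at most $3k$.
\end{theorem}

\begin{theorem}[Fox--Sudakov~\cite{FS}]\label{thm:FS}
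For all $\Delta$ and $\rho>0$ there is $c>0$ such that every graph with $N$ vertices and at least $\rho\binom N2$ edges contains every bipartite graph of maximum degree at most $\Delta$ and order at most $cN$.
\end{theorem}

\begin{lemma}\label{lem:dense}
For $\Delta\ge2$ and $0<\eps\le1/2$ there is $C$ such that the following holds for large $s$. Let $\Delta(G)\le s$ and $\bar d(G)\ge\eps s$. If $G$ omits a tree of order at most $(\Delta+1)s$ and maximum degree at most $\Delta$, then $G$ has a subgraph of order at most $Cs$ and average degree at least $(1-\eps)\bar d(G)$.
\end{lemma}

\begin{proof}
Attach a path to a leaf so that the tree has $k=(\Delta+1)s$ edges. Apply Theorem~\ref{thm:Pok} with $\eps/(2\Delta+2)$ in place of $\eps$, and take a component of largest average degree. It has at most $3ks$ edges and average degree at least $(1-\eps)\bar d(G)\ge\eps s/2$.
\end{proof}

The next lemma is proved by the usual method of connected matchings, as in~\cite{HLT}.

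\begin{lemma}\label{lem:matching}
Fix $\Delta\ge2$ and $0<\eta<1/10$, and let $s$ be large. Let $T$ be a tree with $\Delta(T)\le\Delta$ whose color classes have at most $s$ vertices each. Let $G$ be $T$-free, with $\Delta(G)\le s$ and $\bar d(G)\ge s/2$. Then $G$ has a subgraph $G'$ with $\bar d(G')\ge\bar d(G)-\eta s$ such that either $\nu^*(G')\le|T|/2+\eta s$, or $G'$ is bipartite and $\nu^*(G')\le s+\eta s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense}, we may assume that $|G|\le Cs$, at a cost of $\eta s/2$ in average degree. Choose $\eps\ll\xi\ll\eta,1/C,1/\Delta$. At a further cost of $\eta s/2$, the regularity lemma gives a subgraph split into $O(1)$ independent clusters of equal size $m=\Omega(s)$. Each pair of clusters is empty or is $\eps$-regular of density at least $\xi$. Let $\Gamma$ be the component of the reduced graph whose corresponding subgraph $G'$ has the largest average degree.

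Let $w$ be a maximum fractional matching of $\Gamma$, of total weight $W$. Then $\nu^*(G')\le mW$. Suppose that $G'$ is not as required. Then $mW>|T|/2+\eta s$, and $mW>s+\eta s$ if $\Gamma$ is bipartite. We shall embed $T$.

Root $T$ and split it, by deleting $O(1)$ edges, into subtrees of order at most $\lambda m$, where $\lambda\ll\eps,m/s$. Assign each subtree independently to an edge $e$ of $\Gamma$ with probability $w(e)/W$, sending its two color classes to the two ends of $e$. If $\Gamma$ is bipartite, use a fixed correspondence between the color classes of $T$ and of $\Gamma$. Otherwise choose the orientation uniformly at random.

The number of vertices sent to a given cluster has mean at most $m/(1+\eta)$ and variance at most $2\lambda ms$. By Chebyshev's inequality, some assignment sends at most $(1-\eta/4)m$ vertices to every cluster. Working from the root down, reroute the first $3|\Gamma|$ levels of each subtree along a walk in $\Gamma$ that starts at the cluster of the subtree's parent. A walk of the required parity exists by the choice of orientations. This moves $O(1)$ vertices and produces a homomorphism $T\to\Gamma$.

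In each cluster, reserve $\lceil\eta m/10\rceil$ vertices for the roots of the subtrees. Embed the subtrees one at a time, each vertex after its parent. The \emph{target} of a root is the reserved part of its cluster. The target of any other vertex is the set of unreserved vertices of its cluster that were unused when its subtree was begun. Every target has at least $\eta m/10$ vertices.

Map each vertex to an unused vertex of its target that is adjacent to the image of its parent, if it has one, and that has at least $\xi\eta m/20$ neighbors in the target of each of its children. There are at least $\xi\eta m/20$ candidates. Regularity excludes at most $\Delta\eps m$ of them, and at most $\lambda m$ are used. So the embedding succeeds, a contradiction.
\end{proof}

\begin{lemma}\label{lem:inject}
Fix $d$ and $\eta>0$, and let $R$ be $d$-regular with $s$ large. Let $P$ and $U$ be disjoint vertex sets in a graph $G$. Suppose that every vertex of $P$ has at least $\rho\max\{s,|U|\}$ neighbors in $U$, where $\rho>0$ and $\rho^d\ge|P|/s+\eta$. Then $R_J\subseteq G$ for some $J\subseteq X$ with $|J|=|P|$.
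\end{lemma}

\begin{proof}
Adding isolated vertices to $U$ if necessary, assume that $|U|\ge s$. Take a uniformly random injection $\varphi:Y\to U$. For $p\in P$, the number of $x\in X$ with $\varphi(N(x))\subseteq N(p)$ has mean at least $(\rho^d-o(1))s$. Revealing the values of $\varphi$ one by one gives a martingale with $s$ steps of size at most $2d$. By Azuma's inequality, for some $\varphi$ every $p\in P$ has at least $|P|$ such vertices $x$. Choose distinct ones greedily, and let $J$ be the set chosen. The added vertices have no neighbor in $P$, so the resulting copy of $R_J$ avoids them.
\end{proof}

\subsection{The proofs of the construction lemmas}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:beta}}]
A disjoint union of copies of an $a$-admissible graph and isolated vertices is $\cF_a$-free. This gives the lower bound.

Conversely, let $Q$ be $\cF_a$-free. Each $R-I\in\cF_a$ has a component with fewer than $|R|$ disjoint copies in $Q$, since otherwise $R-I$ embeds greedily. For each $I$, delete the vertices of a maximal family of disjoint copies of this component. We lose $O(1)$ vertices and edges, and what remains is $a$-admissible. This gives the upper bound.

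The other assertions follow from $g_a(n_0,n_1)=n^2/4-(n_0-n/2)^2+(an_0+\beta_an_1)/2+o(n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:girth}}]
We use a switching in the spirit of Erd\H os and Sachs~\cite{ESa}. Among the $m$-vertex graphs of maximum degree at most $a$ and girth greater than $g$, take one with the most edges. If it is not nearly $a$-regular, then there are vertices $u\ne v$ of degree less than $a$, or a vertex $u=v$ of degree at most $a-2$. Take $x$ at distance greater than $g+1$ from both. Since $ux$ cannot be added, $x$ has a neighbor $y$. Replacing $xy$ by $ux$ and $vy$ gains an edge and creates no cycle of length at most $g$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:criterion}}]
If $a<\nabla$, then every $R-I\in\cF_a$ contains a cycle. By Lemma~\ref{lem:girth}, $\ex(m,\cF_a)=\lfloor am/2\rfloor$ for large $m$, and $\beta_a=a$. By \eqref{eq:apex}, the join of two nearly $(\nabla-1)$-regular graphs of girth greater than $|R|$ is $\widehat R$-free. All the assertions now follow from Lemma~\ref{lem:beta}.
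\end{proof}

\subsection{Fixed degree at least fourteen}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:medium}}]
Suppose that the lemma fails for arbitrarily large $s$. Then for some $\nabla\le a<s$ there is an $a$-admissible graph $G$ with $\bar d(G)\ge2\nabla-3-a$. Put
\[
u=\frac1{d-1},\qquad x=1-\frac as\in[0,u],\qquad A=1-x,\qquad b=1-2u+x .
\]
By \eqref{eq:j}, we have $\Delta(G)\le As$ and $\bar d(G)\ge bs-3$. Note that $A-b=2(u-x)$. As $a\ge\nabla$, the graph $G$ omits a tree $T\subseteq R$ with $|T|\le s+j\le(1+u)s$. Take $G'$ from Lemma~\ref{lem:matching}, with $\eta\to0$ slowly. Since $\nu^*(G')\ge e(G')/s$, we have $|G'|=O(s)$.

We measure numbers of vertices, degrees and $\nu^*$ in units of $s$, and numbers of edges in units of $s^2$. Passing to a subsequence, we work with the limits of these quantities. It suffices to find $P$ and $U$ as in Lemma~\ref{lem:inject} with $|P|=s-a$ and $\rho^d>x$. Indeed, $G$ then contains $R_J$ with $|X\setminus J|=a$, contrary to admissibility.

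\smallskip
\noindent\textbf{Case 1.} $\nu^*(G')\le(1+u)/2$.

Let $N\ge b$ be the order of $G'$. Let $P$ consist of the $s-a$ vertices of largest degree, and let $U$ consist of the others. Let $\theta$ be the least degree in $P$, and put $E=x(A-\theta)$. Summing degrees gives $Nb\le N\theta+E$, that is, $(N-x)(A-\theta)\le N(A-b)$. Hence
\[
E\le2x(u-x)\frac N{N-x}\le\kappa b,\qquad\text{where }\kappa:=\frac{u^2}{2(1-2u)},
\]
and therefore $\theta\ge b-\kappa$.

Deleting at most $E$ edges reduces the maximum degree to $\theta$. Giving equal weights to the remaining edges shows that $(Nb/2-E)/\theta\le(1+u)/2$. Thus $N\le\theta(1+u)/b+2\kappa$.

We may take $\rho=(\theta-x)/\max\{1,N-x\}$. The ratio $(\theta-x)/(\theta(1+u)/b+2\kappa-x)$ increases with $\theta$, so
\[
\rho\ge\frac{1-2u-\kappa}{1+u+\kappa-x}.
\]
Put $k=(d-1)\kappa=1/(2(d-3))\le1/22$. The AM--GM inequality gives $x(c-x)^d\le\frac c{d+1}\bigl(\frac{dc}{d+1}\bigr)^d$ for $0\le x\le c$. With $c=1+u+\kappa$ we obtain
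\[
\frac x{\rho^d}\le\frac{d+k}{d^2-1}\left(\frac{d(d+k)}{(d+1)(d-3-k)}\right)^d
\le\frac{d+0.05}{d^2-1}\left(\frac{d-0.88}{d-3.05}\right)^d .
\]
Both factors on the right decrease with $d$; the logarithm of the second is $\int_{0.88}^{3.05}\frac d{d-t}\,\mathrm dt$. At $d=14$ their product is less than $0.91$. So $\rho^d>x$.

\smallskip
\noindent\textbf{Case 2.} $G'$ is bipartite and $\nu^*(G')\le1$.

Let $G'$ have $M$ edges and sides of sizes $N_1\le N_2$. Then $M\le A$ and $M\ge b(N_1+N_2)/2\ge b\sqrt{N_1N_2}$. Hence $M/(N_1N_2)\ge b^2/M\ge b^2/A$. Since $M\le N_1N_2$, we also get $M\ge b^2$, and so
\[
N_1\ge b^2/A\ge2b-A=1-4u+3x .
\]
The average degree $D=M/N_1$ on the first side satisfies $D\ge b$ and $D/\max\{1,N_2\}\ge b^2/A$.

Let $P$ consist of the $s-a$ vertices of largest degree on the first side, and let $U$ be the second side. The least degree $\theta$ in $P$ satisfies $N_1D\le xA+(N_1-x)\theta$, so
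\[
D-\theta\le\frac{x(A-D)}{N_1-x}\le\frac{u^2}{2(1-4u)}\le\frac u{18}.
\]
We may therefore take $\rho=\rho(x):=b(b-u/18)/A$. For $0\le x\le u$,
\[
(\ln\rho)'(x)\ge\frac2b+\frac1A\ge\frac9{2b+A}\ge\frac3{1-u}.
\]
As $d/(1-u)>15$, it follows that $\rho(x)^d\ge\rho(0)^d\mathrm e^{45x}$. The quantity $\rho(0)^d=(1-2u)^d(1-37u/18)^d$ increases with $d$ and exceeds $0.0086$ at $d=14$. Finally, $0.0086\,\mathrm e^{45x}>x$, because $\mathrm e^{y}\ge\mathrm ey$ and $0.0086\cdot45\,\mathrm e>1$. So again $\rho^d>x$.
\end{proof}

\subsection{Large degree}

Here the omitted tree may have degrees linear in $s$, so Theorem~\ref{thm:Pok} does not apply. We use the following stability statement instead. Almost complete and almost complete bipartite subgraphs play a similar role in work on the Erd\H os--S\'os conjecture~\cite{Pok,RS}.

\begin{lemma}\label{lem:tree}
There are absolute constants $\eps,\delta>0$ such that the following holds for large $s$. Let $\Delta(G)\le s$ and $\bar d(G)\ge(1-\eps)s$. Suppose that $G$ omits a tree $T$ with $|T|\le(1+\eps)s$ and $\Delta(T)\le0.6s$. Then $G$ has disjoint vertex sets $P$ and $U$, with $|P|\ge\delta s$ and $|U|\le s$, such that every vertex of $P$ has at least $0.99s$ neighbors in $U$.
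\end{lemma}

\begin{proof}
Put $\delta=10^{-10}$, $\lambda=\delta^2/100$, $L=\lceil10/\lambda\rceil$ and $\eps=(\delta/3)^{L+1}/2$. For $|U|\le(1+\eps)s$, let $B(U)$ be the set of vertices with at least $0.995s$ neighbors in $U$. If $|B(U)|\ge\delta s$, take $P\subseteq B(U)$ of size $\lceil\delta s\rceil$ and shrink $U\setminus P$ to at most $s$ vertices. These sets are as required. So assume that always $|B(U)|<\delta s$. We shall embed $T$.

Consider a subgraph of average degree at least $(1-\eta)s$, where $3\eta/\delta\le1/2$. At most a proportion $\eta/\delta$ of its vertices have degree below $(1-\delta)s$. Deleting them leaves average degree at least $(1-3\eta/\delta)s$. Then repeatedly delete vertices of degree below $s/4$, which does not lower the average degree. Applying this procedure $L+1$ times, we obtain nonempty sets $V_0\supseteq\dots\supseteq V_L$ with two properties:
\begin{itemize}
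\item each $G[V_i]$ has minimum degree at least $s/4$;
\item each vertex of $V_{i+1}$ has at least $(1-\delta)s$ neighbors in $V_i$.
\end{itemize}

\begin{claim}\label{cl:core}
Let $|U|\le2s$ and $0<\zeta\le1$. Let $K$ be the largest subset of $V_i\setminus U$ inducing minimum degree at least $k:=\zeta^2s/100$. Call a vertex of $V_i\setminus U$ \emph{rich} if it has at least $\zeta s$ neighbors in $V_i\setminus U$. Then every vertex with at least $\zeta s$ rich neighbors has at least $\zeta s/2$ neighbors in $K$.
\end{claim}

\begin{proof}
Let $D=V_i\setminus(U\cup K)$. The set $K$ is obtained by repeatedly deleting vertices of degree below $k$. So the degrees in $G[V_i\setminus U]$ of the vertices of $D$ sum to at most $2k|D|$. Hence $s|D|/4\le2k|D|+s|U|$, which gives $|D|\le9s$. The number of rich vertices in $D$ is thus at most $18k/\zeta<\zeta s/2$.
\end{proof}

The claim has two consequences.
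\begin{enumerate}[(A)]
\item If $|U|\le(1-2\delta)s$ and $0\le i\le L-2$, then there is $K\subseteq V_i\setminus U$ such that every vertex of $K\cup V_{i+2}$ has at least $\lambda s$ neighbors in $K$.
\item If $|U|\le(1+\eps)s$, then there is $K\subseteq V_{L-3}\setminus U$ such that every vertex of $K\cup(V_{L-1}\setminus B(U))$ has at least $10\delta s$ neighbors in $K$.
\end{enumerate}
For (A), take $\zeta=\delta$ and note that all vertices of $V_{i+1}\setminus U$ are rich. For (B), take $\zeta=0.004$ and $i=L-3$. All vertices of $V_{L-2}\setminus(U\cup B(U))$ are then rich, and each vertex of $V_{L-1}\setminus B(U)$ has at least $(0.005-2\delta)s$ neighbors among them.

Attaching a path to a leaf if necessary, assume that $|T|\ge s$. Root $T$ anywhere, and let $w$ be a lowest vertex with at least $3\delta s$ proper descendants. Then some union $Z$ of components of $T-w$ satisfies $3\delta s\le|Z|\le7\delta s$. Now root $T$ at $w$. The tree $T-Z$ has at most $(1-2\delta)s$ vertices, and at least $s/3$ of them are at distance at least two from $w$. Let $T_1\ni w$ be a minimal subtree of $T-Z$ containing $\lceil4\delta s\rceil$ such vertices. Then $|T_1|\le9\delta s$.

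\smallskip
\noindent\textbf{Step 1.} Map $w$ to some $v\in V_L$, and apply (B) with $U=N(v)\cup\{v\}$. Map the children of $w$ in $T_1$ into $(N(v)\cap V_{L-1})\setminus B(U)$, and embed the rest of $T_1$ greedily in $K$. The image of $T_1$ lies in $V_{L-3}$ and contains at least $4\delta s$ vertices outside $N(v)$.

\smallskip
\noindent\textbf{Step 2.} We extend the embedding to $T-Z$. Repeatedly mark a lowest vertex of $T-Z$ with at least $\lambda s/2$ remaining proper descendants, and discard those descendants. At most $4/\lambda$ vertices are marked. Cut the edges from marked vertices to their children. This splits $T-Z-V(T_1)$ into subtrees of order at most $\lambda s$, and a downward path meets at most $4/\lambda+1$ of them.

Embed these subtrees from the top down. If the parent of a subtree was placed in $V_{i+2}$, apply (A) with $U$ the current image, and embed the subtree greedily in $K\subseteq V_i$. The index stays nonnegative because $L\ge3+2(4/\lambda+1)$.

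\smallskip
\noindent\textbf{Step 3.} Apply (B) with $U$ the image of $T-Z$. By Step 1, $|U\cap N(v)|\le(1+\eps)s-|Z|-4\delta s$. So $v$ has at least $|Z|$ neighbors in $V_{L-1}\setminus(U\cup B(U))$. Map the children of $w$ in $Z$ there, and embed the rest of $Z$ greedily in $K$. This gives $T\subseteq G$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:large}}]
Take $\eps$ and $\delta$ from Lemma~\ref{lem:tree}, and let $d$ be large. Suppose that $a\ge\nabla$ and that $G$ is $a$-admissible with $\bar d(G)>(1-\eps)s$. Then $G$ omits a tree of order at most $s+j\le(1+\eps)s$ and maximum degree at most $d$. Since $j\ge2$, \eqref{eq:j} gives $d\le(s+1)/2$. So Lemma~\ref{lem:tree} provides sets $P$ and $U$. Add isolated vertices to $U$ so that $|U|=s$. We shall embed $R_J$ for some $J\subseteq X$ with $|J|=j$, contradicting admissibility.

Put $m=\lfloor1.01j\rfloor\ge2$, so that $md\le1.02s$. Let $J_0$ be a uniformly random $m$-subset of $X$, and let $y_k$ be the number of vertices of $Y$ with at least $k$ neighbors in $J_0$. We claim that, with positive probability,
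\begin{equation}\label{eq:profile}
y_k\le0.8^ks\qquad\text{for all }k\ge1 .
\end{equation}
A given vertex of $Y$ has no neighbor in $J_0$ with probability at least $(1-1.03/m)^m>0.23$. So by Markov's inequality, \eqref{eq:profile} fails for $k=1$ with probability at most $0.97$. For $2\le k\le10$ we always have $y_k\le1.02s/k\le0.8^ks$. For $k\ge11$ we have $\E y_k\le1.02^ks/k!$, and $\sum_{k\ge11}(1.02/0.8)^k/k!<0.01$. This proves the claim. Fix $J_0$ satisfying \eqref{eq:profile}.

We now use dependent random choice (see~\cite{FS}). Choose $t=\lceil20\ln d\rceil$ vertices of $U$ uniformly and independently, and let $P'$ be their common neighborhood in $P$. Put $q=0.99^t\ge d^{-0.21}$. Since $\E|P'|\ge q|P|$, we have $|P'|\ge q|P|/2$ with probability at least $q/2$.

Call an ordered $k$-tuple of distinct vertices of $P$ \emph{bad} if it has fewer than $0.8^ks$ common neighbors in $U$. Let $b_k$ be the number of bad $k$-tuples in $P'$. Then $\E b_k\le|P|^k0.8^{kt}$ and $0.8^t\le d^{-4}$. Therefore
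\[
S:=\sum_{k\ge1}\frac{b_k}{(q|P|/4)^k}\qquad\text{satisfies}\qquad\E S\le8d^{-3.79}<\frac q2\,d^{-3}.
\]
So we can fix $P'$ with $|P'|\ge q|P|/2$ and $S\le d^{-3}$. As $d$ is large, $m\le q|P|/4$.

Take a uniformly random injection $\varphi:J_0\to P'$. Call $y\in N(J_0)$ bad if $\varphi$ maps its neighbors in $J_0$, taken in a fixed order, to a bad tuple. If $y$ has $k$ such neighbors, this has probability at most $b_k/(|P'|-m)^k\le d^{-3}$. The expected number of vertices of $J_0$ with a bad neighbor is thus at most $m/d^2<0.01j$. For some $\varphi$ there are at most $\lfloor0.01j\rfloor=m-j$ of them. Choose $J\subseteq J_0$ of size $j$ avoiding them.

Embed the vertices of $N(J)$ in $U$ in decreasing order of their number of neighbors in $J_0$. A vertex with $k$ such neighbors has at least $0.8^ks$ possible images. By \eqref{eq:profile}, fewer than $0.8^ks$ vertices precede it. Hence $R_J\subseteq G$.
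\end{proof}

\subsection{Fragile graphs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:fragile}}]
We may assume that $\eps\le1/2$. Suppose that $G$ is $a$-admissible with $\bar d(G)>\eps s$. Since $a\ge\nabla$, it omits a tree contained in $R$. By Lemma~\ref{lem:dense} and Theorem~\ref{thm:FS}, there is $c=c(\Delta,\eps)>0$ such that $G$ contains every bipartite graph of maximum degree at most $\Delta$ and order at most $cs$. For a contradiction, it suffices to find an independent set of size at most $a$ whose deletion from $R$ leaves components of order at most $cs$.

Let $I$ witness that $R$ is $\eta$-fragile, where $\eta\le c$ is small. We may assume that $|I|>a\ge s/3$. Put $q=\lceil2(\Delta+1)/c\rceil$. Give each component of $R-I$ and each vertex of $I$ one of $q$ colors, uniformly and independently. Let $I_0$ be the set of vertices of $I$ that have the same color as all their neighbors. Then $\E|I_0|\ge q^{-\Delta}|I|$. So with probability at least $q^{-\Delta}/2$ we have $|I_0|\ge q^{-\Delta}|I|/2\ge\eta s$.

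The size of each color class has mean at most $cs/2$ and variance at most $\eta(\Delta+1)s^2$. For small $\eta$, Chebyshev's inequality gives a coloring with $|I_0|\ge\eta s$ in which all classes have at most $cs$ vertices. Now $|I\setminus I_0|\le\nabla\le a$, and every component of $R-(I\setminus I_0)$ is monochromatic.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:abc}}]
We treat the three conditions in turn.

\smallskip
\noindent\textbf{Case (a).} $\Delta(R)\le3$.

Call an independent set $I$ \emph{nice} if every component of $R-I$ is a tree, or a cycle of length at most $\eta s$. Let $\Phi(I)\le16s^2$ be the sum of the squares of the orders of these components. Choose a nice set $I$ minimizing $|I|+\Phi(I)/s^{3/2}$. Then $|I|\le\nabla+16\sqrt s$. Put $F=R-I$, $\delta=\eta/10$ and $K=\sqrt s/\delta$.

Let $C$ be a tree component of $F$ with $|C|\ge\delta s$. A vertex $z$ of degree three in $C$ has no neighbor in $I$, so $I\cup\{z\}$ is nice. If the largest component of $C-z$ has $|C|-k$ vertices, then adding $z$ lowers $\Phi$ by at least $k|C|$. By minimality, $k\le K$. Root $C$ at a centroid. Then the root has degree two, and every vertex of degree three has at most $K$ descendants, counting itself. Thus $C$ consists of a path of vertices of degree two and at most $2K$ further vertices.

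Let $W$ be the set of vertices whose degree in $F$ is not two and whose component has order at least $\delta s$. We have shown that $|W|=O(\sqrt s)$.

Suppose that some component $C$ has $|C|>\eta s$. It is a tree, and it has at least $|C|/4$ vertices $y$ of degree two such that both components of $C-y$ have order at most $2|C|/3$. Choose such a $y$ at distance greater than two from $W$ in $R$. Deleting $y$ lowers $\Phi$ by at least $\eta^2s^2/3$. By minimality, $y$ must have a neighbor $x\in I$.

Form $I'$ from $I\setminus\{x\}$ by adding all neighbors of $x$ that have degree two in $F$, including $y$. These are pairwise non-adjacent and have no other neighbor in $I$, so $I'$ is independent. The remaining neighbors of $x$, at most two in number, lie in tree components of $F$ of order less than $\delta s$. So the component of $x$ in $R-I'$ has order at most $2\delta s+1$ and contains at most one cycle. If it is neither a tree nor a cycle, add to $I'$ a vertex of that cycle having degree three in the component.

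The resulting set $I'$ is nice, and it satisfies $|I'|\le|I|+3$ and $\Phi(I')\le\Phi(I)-\eta^2s^2/3+(2\delta s+1)^2$. This contradicts minimality. So $I$ witnesses that $R$ is $\eta$-fragile.

\smallskip
\noindent\textbf{Case (b).} Let $S$ be the deleted set, and put $I=(S\cap X)\cup N(S\cap Y)\subseteq X$. Then $|I|\le\Delta\gamma s$, and the vertices of $S\cap Y$ are isolated in $R-I$. It suffices to take $\gamma\le\eta/\Delta$.

\smallskip
\noindent\textbf{Case (c).} Choose constants $\gamma\ll1/K\ll1/\ell\ll\mu\ll\eta,1/\Delta$, and put $r=|R|$. Let $I$ be an independent set of size $\nabla$ such that $F=R-I$ is a forest. Delete at most $\Delta r/K$ edges of $F$ to split it into subtrees of order at most $K$, called \emph{pieces}. Call the ends of the deleted edges \emph{boundary vertices}. A piece is \emph{clean} if it meets no cycle of $R$ of length at most $2K+2$. The other pieces contain at most $K\gamma s$ vertices in total.

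For $y\in V(F)$, let $S(y)$ be the set of other vertices that share with $y$ a neighbor in $I$. Then $|S(y)|\le\Delta^2$. If $C$ is a clean piece, then none of the sets $S(y)$ with $y\in V(C)$ meets $C$, and no piece meets two of them. Otherwise a cycle of length at most $2K+2$ would meet $C$.

Mark each piece independently with probability $\mu$, and let $Z$ be the union of the marked pieces. For each $y\in Y$ that lies in a clean unmarked piece and has $S(y)\subseteq Z$, put $y$ in a set $D$ independently with probability $\mu$. Given that a clean piece is unmarked, its vertices in $Y$ enter $D$ independently, each with probability at least $p:=\mu^{\Delta^2+1}$.

The set $I'=(I\setminus N(D))\cup D$ is independent, and $|I'|\le\nabla+|D|$. Let $Z^*$ consist of:
\begin{itemize}
\item the sets $Z$ and $I\cap N(D)$, and all pieces that are not clean;
\item all vertices of clean unmarked pieces that are joined to a boundary vertex by a path inside their piece avoiding $D$.
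\end{itemize}
In $R-I'$, the vertices of $I\cap N(D)$ have all their neighbors in $Z$. Hence every component of $R-I'$ lies within $Z^*$ or within one piece.

A path on at least $2\ell$ vertices in a clean unmarked piece avoids $D$ with probability at most $(1-p)^\ell$. There are at most $2\Delta r/K$ boundary vertices, so
\[
\E\bigl(|D|+|Z^*|\bigr)\le(\Delta+2)\mu r+K\gamma s+\frac{2\Delta r}K\bigl(\Delta^{2\ell+1}+K(1-p)^\ell\bigr)\le\eta s .
\]
For some outcome, therefore, $I'$ witnesses that $R$ is $\eta$-fragile.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Some exceptions to Theorem~\ref{thm:main} are unavoidable. For $R\cong2C_6$ and large $n=8k+2$, Theorem~\ref{thm:WZ} gives $\ex(n,\widehat R)=n^2/4+12k$, whereas $f(n,R)\ge g_3(4k+1,4k+1)\ge n^2/4+12k+1$. The constant $s_0$ produced by our proof is very large.

For $4\le d\le13$, our results leave open the graphs that have many short cycles and no small separator. The difficulty is a question about separators. Suppose that deleting fewer than $\nabla$ vertices of $R$, independent or not, always leaves a cycle. Suppose also that deleting an independent set of size at most $\nabla$ always leaves a component of order greater than $\nabla$. Then the join of a $\nabla$-regular graph of large girth and a disjoint union of copies of $K_\nabla$ is $\widehat R$-free. With balanced parts it has $\Omega(n)$ more edges than $h(n;\nabla-1,\nabla-1)$. A positive answer to the following problem must exclude such graphs $R$.

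\begin{problem}
Let $4\le d\le13$. Is it true that, for all but finitely many bipartite $d$-regular graphs $R$, we have $\ex(n,\widehat R)=h(n;\nabla-1,\nabla-1)$ for all large $n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{CGPW} G. Chen, R. J. Gould, F. Pfender and B. Wei, Extremal graphs for intersecting cliques, \emph{J. Combin. Theory Ser. B} 89 (2003), 159--171.

\bibitem{DJ} T. Dzido and A. Jastrz\k{e}bski, Tur\'an numbers for odd wheels, \emph{Discrete Math.} 341 (2018), 1150--1154.

\bibitem{Erd} P. Erd\H os, On some new inequalities concerning extremal properties of graphs, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 77--81.

\bibitem{EFGG} P. Erd\H os, Z. F\"uredi, R. J. Gould and D. S. Gunderson, Extremal graphs for intersecting triangles, \emph{J. Combin. Theory Ser. B} 64 (1995), 89--100.

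\bibitem{ESa} P. Erd\H os and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{ES} P. Erd\H os and M. Simonovits, A limit theorem in graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 51--57.

\bibitem{FS} J. Fox and B. Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, \emph{Combinatorica} 29 (2009), 153--196.

\bibitem{HLT} P. E. Haxell, T. \L uczak and P. W. Tingley, Ramsey numbers for trees of small maximum degree, \emph{Combinatorica} 22 (2002), 287--320.

\bibitem{HLZ} J. Hou, H. Li and Q. Zeng, Extremal graphs for the suspension of edge-critical graphs, arXiv:2211.07913.

\bibitem{Pok} A. Pokrovskiy, Hyperstability in the Erd\H os--S\'os conjecture, arXiv:2409.15191.

\bibitem{RS} B. Reed and M. Stein, The extremal cases of the Erd\H os--S\'os conjecture, arXiv:2609.05411.

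\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{Wor} N. C. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 1999, 239--298.

\bibitem{WZ} H. Wu and J. Zhang, Tur\'an numbers for suspensions of bipartite 2-regular graphs, arXiv preprint, October 2026.

\bibitem{Yuan} L.-T. Yuan, Extremal graphs for odd wheels, \emph{J. Graph Theory} 98 (2021), 691--707.

\bibitem{ZWZZ} X. Zhu, X. Wang, Y. Zhang and F. Zhang, Tur\'an problems for suspension of a balanced tree, arXiv:2503.05166.

\end{thebibliography}

\end{document}
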